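\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\setcitestyle{authoryear,open={[},close={]}}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EFM}{EFM$_{>0}$}
\newcommand{\EFMz}{EFM$_{\geq 0}$}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\title{Fair and Pareto Optimal Allocations of\\ Mixed Divisible and Indivisible Goods Need Not Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For agents with additive valuations, divisible goods can always be allocated in an envy-free and Pareto optimal (PO) way, and indivisible goods in an EF1 and PO way. Bei, Li, Liu, Liu and Lu asked whether the common generalization holds: does every mixture of divisible and indivisible goods have a PO allocation that is (weakly) envy-free for mixed goods (EFM)?

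We show that the answer is no. In an instance with four agents, two indivisible goods and strictly positive values, every EFM allocation can be strictly improved for all agents at once. A second counterexample has only two divisible goods, one of which is money. For positive values, two indivisible goods is the exact threshold: with one indivisible good, an EFM and PO allocation exists for any number of agents and divisible goods.
\end{abstract}

\section{Introduction}

A basic question in fair allocation is whether fairness requires waste. For additive valuations, the answer is known for each of the two classical types of resources. Divisible goods always have an allocation that is envy-free and \emph{Pareto optimal} (PO)~\citep{Varian74}. For indivisible goods, envy-freeness is relaxed to \emph{envy-freeness up to one good} (EF1)~\citep{Lipton04,Budish11}, and an EF1 and PO allocation always exists~\citep{Caragiannis19,Barman18}. Maximum Nash welfare (MNW) allocations prove both theorems.

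For resources of both types, \citet{Bei21} introduced \emph{envy-freeness for mixed goods} (EFM). Under EFM, a bundle that contains divisible goods may not be envied, and any other bundle may be envied up to one good. EFM allocations always exist, even when indivisible chores are added~\citep{Bei21,Aziz25}. See \citet{Liu24} for a survey.

Our starting point is the work of \citet{Li23}, who asked which other properties an EFM mechanism can have. When values for the indivisible goods are binary and the only divisible good is money, they gave a mechanism that is EFM, truthful and PO. For general additive valuations they proved that truthfulness must be given up. This leaves the question of whether efficiency can be kept, even if all agents report honestly.

That question was posed by \citet{Bei21} and raised again by \citet{Li24}. One has to state it with a little care. The strict form of EFM conflicts with PO for a superficial reason, since it lets an agent object to divisible goods that she values at zero. \citet{Bei21} therefore asked about a weak form, which ignores such goods. The two forms coincide when all values are positive. They also showed that the usual proof methods fail: MNW allocations need not be weakly EFM, and weak EFM is incompatible with \emph{fractional} Pareto optimality. Positive answers are known for binary valuations, for identical valuations, and for binary indivisible goods with money~\citep{Nishimura23,Li23}. For general additive valuations, MNW gives only a weaker guarantee, under which one indivisible good may be removed from any bundle~\citep{Caragiannis19,Nishimura23}.

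The closest negative result is recent. \citet{MRT26} showed that, for indivisible goods with positive values, \emph{envy-freeness up to any good} (EFX) is incompatible with PO. This does not settle the question for mixed goods. On their instances EFM is just EF1, which is compatible with PO.

\subsection{Our Results}

We write \EFM{} for the weak form of EFM and \EFMz{} for the strict form. In Section~\ref{sec:imp} we answer the question of \citet{Bei21} in the negative.

\begin{itemize}
\item There is an instance with four agents, \emph{two indivisible goods} and positive values in which no \EFM{} allocation is even weakly PO (Theorem~\ref{thm:main}). The conclusion survives small changes to the values and a small relaxation of fairness.
\item The same holds in an instance with only \emph{two divisible goods}, one of which is money (Theorem~\ref{thm:twodiv}).
\end{itemize}

Hence no mechanism, truthful or not, is EFM and PO for all additive valuations. The first instance borrows its layout from \citet{MRT26}: four agents on a square, two large goods, and small goods on the sides and diagonals. We make the small goods divisible and choose the values so that every possible split of them is dominated. The second instance rests on a different idea, a parity obstruction between two groups of agents.

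In Section~\ref{sec:one} we show that two indivisible goods are necessary when values are positive.

\begin{itemize}
\item With \emph{one indivisible good} and positive values on the divisible goods, an \EFMz{} and PO allocation exists for any number of agents and divisible goods (Theorem~\ref{thm:one}).
\end{itemize}

The example of \citet{Bei21} that rules out fractional Pareto optimality has only one indivisible good, so this theorem cannot be proved by maximizing a weighted sum of utilities. We instead find utility targets that are efficient whichever agent takes the indivisible good. A submodularity argument then shows that these targets exclude envy. Section~\ref{sec:two} records that two agents can always be served fairly and efficiently. The cases of three agents and of a single divisible good remain open.

\section{Preliminaries}

We use the model of \citet{Li23}. There is a set $N=\{1,\dots,n\}$ of agents, a finite set $G$ of indivisible goods, and a finite set $D$ of homogeneous divisible goods with one unit of each. A \emph{division} of $D$ is a tuple $(\x_1,\dots,\x_n)$ of vectors in $\R_{\ge0}^D$ with $\sum_i x_{id}=1$ for all $d\in D$. An \emph{allocation} $A$ gives agent $i$ a bundle $A_i=(G_i,\x_i)$, where $(G_1,\dots,G_n)$ partitions $G$ and $(\x_1,\dots,\x_n)$ is a division of $D$. Valuations are nonnegative and additive:
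\[
v_i(A_j)=v_i(G_j)+v_i(\x_j)=\sum_{g\in G_j}v_i(g)+\sum_{d\in D}x_{jd}\,v_i(d).
\]
The set $D$ can be viewed as a cake with piecewise-constant valuations, so our counterexamples also apply to the cake model of \citet{Bei21}. Agent $i$ \emph{envies} agent $j$ if $v_i(A_i)<v_i(A_j)$.

\begin{definition}[\EFM{} and \EFMz]
An allocation is \EFM{} if, whenever $i$ envies $j$,
\begin{enumerate}
\item $v_i(\x_j)=0$, and
\item $v_i(A_i)\ge v_i(G_j\setminus\{g\})$ for some $g\in G_j$.
\end{enumerate}
It is \EFMz{} if the same holds with Point~1 replaced by $\x_j=\mathbf 0$.
\end{definition}

Every \EFMz{} allocation is \EFM. If $v_i(d)>0$ for all $i\in N$ and $d\in D$, the two notions agree and we simply say EFM.

\begin{definition}[PO and weak PO]
An allocation $B$ \emph{dominates} $A$ if $v_i(B_i)\ge v_i(A_i)$ for all $i$, with at least one strict inequality. It \emph{strictly dominates} $A$ if all $n$ inequalities are strict. An allocation is \emph{PO} if no allocation dominates it, and \emph{weakly PO} if no allocation strictly dominates it.
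\end{definition}

None of these notions changes when an agent's valuation is multiplied by a positive constant.

\section{General Impossibility Results}\label{sec:imp}

\subsection{Two Indivisible Goods}

\begin{theorem}\label{thm:main}
In the following instance, with indivisible goods $g_1,g_2$ and six divisible goods $d_{ij}$, no EFM allocation is weakly PO.
\begin{center}\upshape
\begin{tabular}{@{}c|cc|cccccc@{}}
\toprule
 & $g_1$ & $g_2$ & $d_{12}$ & $d_{23}$ & $d_{34}$ & $d_{14}$ & $d_{13}$ & $d_{24}$\\
\midrule
$v_1$ & 490 & 340 & 200 & 1 & 1 & 200 & 100 & 1\\
$v_2$ & 340 & 490 & 200 & 200 & 1 & 1 & 1 & 100\\
$v_3$ & 490 & 340 & 1 & 200 & 200 & 1 & 100 & 1\\
$v_4$ & 340 & 490 & 1 & 1 & 200 & 200 & 1 & 100\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The idea is as follows. Fairness forces two agents to hold one indivisible good each and nothing else. If these two agents have the same parity, one of them holds the wrong good. If they have different parities, the other two agents compete for a valuable divisible good. Either inefficiency can be traded for the other in a way that benefits everyone, once the holders of the indivisible goods may also receive divisible goods.

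Let $w_i$ be obtained from $v_i$ by replacing its three entries equal to $1$ with $0$. For every bundle $X$,
\begin{equation}\label{eq:vw}
w_i(X)\le v_i(X)\le w_i(X)+3.
\end{equation}
Up to renaming goods, the profile $w$ is invariant under each of the permutations $(1\,3)$, $(2\,4)$ and $(1\,2)(3\,4)$ of the agents. The last one exchanges $g_1$ and $g_2$.

Under $w$, the good $d_{ij}$ has the same value for $i$ and $j$ and no value for anyone else. For nonempty $S\subseteq N$, let $c(S)$ be the sum of these values over the pairs $\{i,j\}$ that meet $S$:
\[
c(S)=\begin{cases}
500 & \text{if } |S|=1,\\
800 & \text{if $S$ consists of two agents of different parities},\\
900 & \text{if $S$ consists of two agents of the same parity},\\
1000 & \text{if } |S|\ge 3.
\end{cases}
\]
Treat each $d_{ij}$ as a supply that can be sent to $i$ or $j$. The supply--demand form of the max-flow min-cut theorem~\citep{Gale57} then reads as follows.

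\begin{proposition}\label{prop:hall}
Let $z\in\R_{\ge0}^4$. There is a division of $D$ with $w_i(\x_i)\ge z_i$ for all $i$ if and only if $\sum_{i\in S}z_i\le c(S)$ for all nonempty $S\subseteq N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be EFM with respect to $v$, and put $u_i=w_i(A_i)$. Call an agent an \emph{owner} if she holds an indivisible good. By Proposition~\ref{prop:hall},
\begin{equation}\label{eq:cap}
\sum_{i\in S}u_i\le c(S)\qquad\text{for every nonempty set $S$ of non-owners.}
\end{equation}

\emph{Step 1: there are two owners.}
Suppose that one agent holds both $g_1$ and $g_2$. Her bundle is worth at least $340$ to everyone after any one good is removed. By EFM and~\eqref{eq:vw}, each of the three non-owners has $u_i\ge337$. As $3\cdot337>1000$, this contradicts~\eqref{eq:cap}.

\emph{Step 2: no owner holds any divisible good.}
An agent who holds a positive amount of a divisible good is not envied. If both owners hold such an amount, then both non-owners have $u_i\ge487$. This contradicts~\eqref{eq:cap}, since $2\cdot487>900$.

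Suppose that exactly one owner does, by symmetry the owner of $g_2$. Then $u_i\ge487$ for even $i$ and $u_i\ge337$ for odd $i$. The owner of $g_1$ has nothing else, and $g_1$ is worth only $340$ to an even agent, so she is odd. The non-owners are therefore both even, or of different parities. The first case contradicts~\eqref{eq:cap} because $2\cdot487>900$, and the second because $487+337>800$.

\emph{Step 3: $A$ is strictly dominated.}
We construct an allocation $B$ with $w_i(B_i)\ge u_i+5$ for all $i$. By~\eqref{eq:vw}, this gives $v_i(B_i)\ge v_i(A_i)+2$ for all $i$.

Suppose first that the owners have different parities. By symmetry, they are agents $1$ and $2$, and $u_3\ge u_4$. By Step~2 and~\eqref{eq:cap},
\[
u_1,u_2\le490,\qquad u_3\le500,\qquad u_3+u_4\le800,\qquad u_4\le400.
\]
Give $g_1$ to agent $1$ and $g_2$ to agent $3$. It suffices that the divisible goods provide the values
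\[
z=\bigl(5,\ 495,\ \max\{u_3-335,0\},\ u_4+5\bigr).
\]
Here $z_3\le165$, $z_4\le405$ and $z_3+z_4\le470$. So every entry is at most $500$, and $z_2+z_4\le900$. Every other pair of entries sums to at most $660$, and the total is at most $970$. Proposition~\ref{prop:hall} gives the required division.

Suppose now that the owners have the same parity. By symmetry, agent $1$ owns $g_1$, agent $3$ owns $g_2$, and $u_2\ge u_4$. Then
\[
u_1=490,\qquad u_2\le500,\qquad u_3=340,\qquad u_4\le450.
\]
Give $g_1$ to agent $1$ and $g_2$ to agent $2$. It suffices that the divisible goods provide $z=(5,15,345,455)$. Every entry is at most $500$, every pair sums to at most $800$, and the total is $820$. Proposition~\ref{prop:hall} applies again.
\end{proof}

\begin{corollary}\label{cor:alln}
For every $n\ge4$, there is an instance with $n$ agents, two indivisible goods and nonnegative additive valuations in which no allocation is both \EFM{} and PO.
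\end{corollary}

\begin{proof}
Add $n-4$ agents to the instance above. Each comes with a new divisible good that only she values, and she values nothing else. A PO allocation gives each new good to its agent and all original goods to the original agents. An \EFM{} and PO allocation would thus restrict to such an allocation of the original instance.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only~\eqref{eq:vw} and the positivity of $v$. The counterexamples therefore contain an open set of valuation profiles. Moreover, Steps~1 and~2 still work with $482$ and $333.5$ in place of $487$ and $337$. So the theorem remains true if, in the definition of EFM, each agent discounts all other agents' bundles by a factor of $0.99$.
\end{remark}

\subsection{Two Divisible Goods}

The instance above has a separate divisible good for every pair of agents. The next theorem shows that this variety is not the source of the conflict.

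\begin{theorem}\label{thm:twodiv}
There is an instance with $20$ agents, five indivisible goods, two divisible goods and positive values in which no EFM allocation is weakly PO. One of the divisible goods can be taken to have the same value for all agents.
\end{theorem}

We first define a profile $w$ that has zero entries. The agents form two groups, $L$ and $R$, of ten agents each. The divisible good $d_L$ is worth $499$ to every agent in $L$, and $d_R$ is worth $499$ to every agent in $R$. Each agent is \emph{interested} in exactly one indivisible good, and each indivisible good has two interested agents in each group. Their values are as follows.
\begin{center}
\begin{tabular}{@{}l|ccccc@{}}
\toprule
 & $g_1$ & $g_2$ & $g_3$ & $g_4$ & $g_5$\\
\midrule
interested agents in $L$ & 62 & 60 & 40 & 40 & 40\\
interested agents in $R$ & 60 & 62 & 40 & 40 & 40\\
\bottomrule
\end{tabular}
\end{center}
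All other values are $0$. The profile is invariant under exchanging $(L,d_L,g_1)$ with $(R,d_R,g_2)$.

\begin{lemma}\label{lem:groups}
Let $A$ be an allocation in which, under $w$, no agent $j$ with $\x_j\ne\mathbf 0$ is envied. Then $A$ is strictly dominated under $w$.
\end{lemma}

\begin{proof}
Put $a_i=w_i(\x_i)$ and $b_i=w_i(G_i)$. Let $\ell=\max_{i\in L}a_i$ and $r=\max_{i\in R}a_i$. We claim that
\begin{equation}\label{eq:level}
a_i+b_i=\max\{\ell,b_i\}\quad(i\in L),\qquad a_i+b_i=\max\{r,b_i\}\quad(i\in R).
\end{equation}
By symmetry, let $i\in L$. If $\ell>0$, an agent attaining the maximum $\ell$ is not envied. Hence $a_i+b_i\ge\ell$ in all cases, which proves the claim when $a_i=0$ or $b_i=0$. If both are positive, the other agent of $L$ who is interested in the same good has utility at most $\ell$. She values $A_i$ at $a_i+b_i$ and does not envy $i$. So $a_i+b_i=\ell$, and \eqref{eq:level} follows.

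Since $\sum_{i\in L}a_i\le499$, \eqref{eq:level} gives
\begin{equation}\label{eq:budget}
\sum_{i\in L}\max\{\ell-b_i,0\}\le499,
\end{equation}
and the same holds for $R$ and $r$. Say that a group \emph{uses} an indivisible good if the good is held by an interested member of that group. We draw two consequences for $L$, and their mirror images hold for $R$.

\begin{enumerate}
\item[(a)] Give weight $60$ to each of $g_1,g_2$ and weight $40$ to each of $g_3,g_4,g_5$. \emph{If $\ell\ge60$, then $L$ uses goods of total weight at least $120$.} Indeed, by~\eqref{eq:budget} this weight is at least $600-499=101$, and it is a multiple of $20$.
\item[(b)] \emph{If $\ell>62$, then $r\ge60$.} Indeed, \eqref{eq:budget} gives $\sum_{i\in L}b_i>120$, so $L$ uses $g_1$ or $g_2$. By~\eqref{eq:level}, the holder of that good also holds some of $d_L$, so she is not envied. An agent of $R$ interested in that good has utility $r$ and values the good at $60$ or more.
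\end{enumerate}

Next we show that
\begin{equation}\label{eq:box}
(\ell\le62\text{ and }r\le60)\qquad\text{or}\qquad(\ell\le60\text{ and }r\le62).
\end{equation}
Suppose not. Then both $\ell$ and $r$ exceed $60$, or one of them exceeds $62$. In either case both are at least $60$, by~(b). The total weight is $240$, so by~(a) each group uses weight exactly $120$. Thus one group, say $L$, uses $g_1$ and $g_2$, and the other uses $g_3,g_4,g_5$. Inequality~\eqref{eq:budget} for $R$ gives $10r-120\le499$, so $r<62$. As \eqref{eq:box} fails, $\ell>60$. By~\eqref{eq:level}, the holder of $g_2$ also holds some of $d_L$. But an agent of $R$ interested in $g_2$ has utility $r<62$ and envies her. This contradiction proves~\eqref{eq:box}.

By symmetry, assume $\ell\le62$ and $r\le60$. Set a target of $62$ for every agent in $L$. Set a target of $60$ for every agent in $R$, raised to $62$ if she holds $g_2$ in $A$. By~\eqref{eq:level}, no agent's utility in $A$ exceeds her target. Now give $g_1,g_2$ to interested agents in $L$, and $g_3,g_4,g_5$ to interested agents in $R$. Reaching the targets takes value $620-122=498$ from $d_L$ and at most $602-120=482$ from $d_R$. Both amounts are below $499$. Sharing the remainders equally within the groups puts every agent strictly above her target.
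\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twodiv}]
Let $v^\varepsilon$ be obtained from $w$ by replacing every zero with $\varepsilon>0$. We show that $v^\varepsilon$ works for all sufficiently small $\varepsilon$. Otherwise, along some sequence $\varepsilon\to0$, there are allocations $A^\varepsilon$ that are EFM and weakly PO under $v^\varepsilon$. Pass to a subsequence on which the partition of $G$ is constant and the divisions of $D$ converge. Let $A$ be the limit.

If $\x_j\ne\mathbf 0$ in $A$, then the same holds in $A^\varepsilon$ for small $\varepsilon$, so $j$ is not envied there. By continuity, $j$ is not envied in $A$ under $w$. Lemma~\ref{lem:groups} gives an allocation $B$ with $w_i(B_i)>w_i(A_i)$ for all $i$. By continuity again, $B$ strictly dominates $A^\varepsilon$ under $v^\varepsilon$ for small $\varepsilon$, a contradiction.

Finally, rescale each valuation so that every agent values $d_L$ at $1$.
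\end{proof}

\section{A Single Indivisible Good}\label{sec:one}

\citet{Li23} showed that one indivisible good is enough to make EFM incompatible with truthfulness. In this section we show that it is not enough to make EFM incompatible with PO.

\begin{theorem}\label{thm:one}
Suppose that $G=\{g\}$ and that $v_i(d)>0$ for all $i\in N$ and $d\in D$. Then an \EFMz{} and PO allocation exists.
\end{theorem}

If $n=1$ or $D=\emptyset$, give everything to an agent who values $g$ most. If nobody values $g$, take an envy-free and PO division of $D$, which exists by \citet{Varian74}, and give $g$ to anyone. We assume from now on that $n\ge2$, that $D\neq\emptyset$, and that some agent values $g$.

For $z\in\R^n_{\ge0}$, let $f(z)$ be the least $\sigma\ge0$ such that $\sigma$ units of every divisible good suffice to give each agent $i$ value at least $z_i$. A division \emph{meets} $z$ if $v_i(\x_i)\ge z_i$ for all $i$. Such a division exists if and only if $f(z)\le1$. We call $z$ \emph{tight} if $f(z)=1$. Let $e_i$ be the $i$-th unit vector.

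\begin{definition}[Balanced pair]
A pair $(t,\delta)\in\R^n_{>0}\times(0,1]$ is \emph{balanced} if the vector
\[
z^i=t-\delta t_ie_i
\]
is tight for every $i\in N$. Its \emph{excess} is $\varphi(t,\delta)=\max_{i\in N}\,\bigl(v_i(g)-\delta t_i\bigr)$.
\end{definition}

In words, the divisible goods exactly cover the targets $t$ when any one agent gives up a $\delta$ fraction of her target. The case $\delta=1$ is reminiscent of the envy-free divisions of \citet{Meunier19} that survive the removal of any one agent, although here the pieces depend on who is removed. Our allocation is built in two steps.
\begin{enumerate}
\item Choose a balanced pair $(t,\delta)$ such that
\[
\text{(A)}\quad\varphi(t,\delta)=0,\qquad\text{or}\qquad\text{(B)}\quad\varphi(t,\delta)>0\ \text{ and }\ \delta=1.
\]
\item Give $g$ to an agent $k$ who maximizes $v_k(g)-\delta t_k$, and divide $D$ so as to meet $z^k$.
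\end{enumerate}
The next three subsections show that the first step is possible and that the result is \EFMz{} and PO. Together they prove Theorem~\ref{thm:one}.

\subsection{A suitable balanced pair exists}

\begin{proposition}\label{prop:f}
The function $f$ is continuous and positively homogeneous. If $z\le z'$ and $z\ne z'$, then $f(z)<f(z')$. In particular, a division that meets a tight vector $z$ has $v_i(\x_i)=z_i$ for all $i$.
\end{proposition}

\begin{proof}
By definition, $f$ is finite, positively homogeneous, monotone and subadditive. Hence $|f(z)-f(z')|\le\sum_i|z_i-z_i'|f(e_i)$, and $f$ is continuous.

Let $z\le z'$ with $z_j<z'_j$, and provide the values $z'$ using $f(z')>0$ units of every good. Share a small fraction of agent $j$'s bundle among the other agents. All values on $D$ are positive, so every agent $i$ now has value strictly above $z_i$. All bundles can then be scaled by a common factor below $1$, which gives $f(z)<f(z')$.

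For the last statement, apply this to $z'=(v_i(\x_i))_{i\in N}$, which satisfies $f(z')\le1$.
\end{proof}

\begin{lemma}\label{lem:fixed}
There is a balanced pair that satisfies \textup{(A)} or \textup{(B)}.
\end{lemma}

\begin{proof}
Write $v_i(D)=\sum_{d\in D}v_i(d)$, and let $\delta_0=\min\{1,\max_i v_i(g)/v_i(D)\}>0$. Let $\Delta$ be the standard simplex in $\R^n$. For $(s,\delta)\in\Delta\times[\delta_0,1]$, define
\[
f_i=f(s-\delta s_ie_i),\qquad h_i=f_i-\min_j f_j,\qquad t=\frac{s}{\max_j f_j}.
\]
Since $n\ge2$, some vector $s-\delta s_je_j$ is nonzero, so $\max_jf_j>0$. Map $(s,\delta)$ to $(s',\delta')$, where
\[
s'_i=\frac{s_i+h_i}{1+\sum_jh_j}
\]
and $\delta'$ is the point of $[\delta_0,1]$ nearest to $\delta+\max_i(v_i(g)-\delta t_i)$. This is a continuous map of $\Delta\times[\delta_0,1]$ to itself. By Brouwer's theorem it has a fixed point $(s,\delta)$.

At this point, $h_i=s_i\sum_jh_j$ for all $i$. Suppose that $\sum_jh_j>0$, and let $i$ minimize $f_i$. Then $h_i=0$, so $s_i=0$, and so $f_i=f(s)\ge f_j$ for all $j$. Thus all $f_j$ are equal, contrary to $\sum_jh_j>0$. We conclude that $f_1=\dots=f_n$.

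Every $s_i$ is positive. Indeed, if $s_i=0$ and $s_j>0$, then $f_i=f(s)>f_j$ by Proposition~\ref{prop:f}. By homogeneity, $(t,\delta)$ is therefore balanced.

Since $\delta'=\delta$, a positive excess implies $\delta=1$, and a negative excess implies $\delta=\delta_0$. It remains to show that the excess is nonnegative when $\delta=\delta_0$. For any $j\ne i$, the $i$-th entry of the tight vector $z^j$ is $t_i$, so $t_i\le v_i(D)$. For an agent $i$ maximizing $v_i(g)/v_i(D)$, we get $v_i(g)\ge\delta_0v_i(D)\ge\delta_0t_i$, as required.
\end{proof}

Fix such a pair, the agent $k$, and the resulting allocation $A$ with its division $(\x_1,\dots,\x_n)$. Divide each valuation $v_i$ by $t_i$. Then $z^i=\one-\delta e_i$ is tight for every $i$, where $\one$ is the all-ones vector. By Proposition~\ref{prop:f}, $v_k(\x_k)=1-\delta$ and $v_i(\x_i)=1$ for $i\ne k$. The two cases now read as follows.
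\begin{enumerate}
\item[(A)] $v_k(g)=\delta$, and $v_i(g)\le\delta$ for all $i$. Every agent has utility $1$.
\item[(B)] $\delta=1$ and $v_k(g)>1$. Here $\x_k=\mathbf 0$, since $v_k(\x_k)=0$. Every agent other than $k$ has utility $1$.
\end{enumerate}

\subsection{The allocation is \texorpdfstring{\EFMz}{EFM}}

For $\lambda\in\R^n_{\ge0}$, define
\[
p_d(\lambda)=\max_{i\in N}\lambda_iv_i(d),\qquad P(\lambda)=\sum_{d\in D}p_d(\lambda).
\]
We say that $\lambda$ \emph{supports} $z$ if $\lambda\cdot z=P(\lambda)>0$. Positive multiples of a supporting vector are again supporting. We write $\lambda\vee\mu$ and $\lambda\wedge\mu$ for the coordinatewise maximum and minimum. Point~3 below is the submodularity familiar from the theory of substitutes~\citep[see, e.g.,][]{Ausubel02}.

\begin{proposition}\label{prop:P}
The following hold.
\begin{enumerate}
\item If some division meets $z$, then $\lambda\cdot z\le P(\lambda)$ for all $\lambda\ge0$.
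\item Every tight $z$ has a supporting vector $\lambda$, and $\lambda_i>0$ whenever $z_i>0$. If a division $(\mathbf y_1,\dots,\mathbf y_n)$ meets $z$, then $\lambda_iv_i(\mathbf y_j)\le\lambda_jv_j(\mathbf y_j)$ for all $i,j$.
\item $P(\lambda\vee\mu)+P(\lambda\wedge\mu)\le P(\lambda)+P(\mu)$ for all $\lambda,\mu\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $(\mathbf y_1,\dots,\mathbf y_n)$ meets $z$, then
\begin{equation}\label{eq:dual}
\lambda\cdot z\le\sum_{j,d}y_{jd}\,\lambda_jv_j(d)\le\sum_{j,d}y_{jd}\,p_d(\lambda)=P(\lambda),
\end{equation}
which is Point~1.

Linear programming duality gives $f(z)=\max\{\lambda\cdot z:\lambda\ge0,\ P(\lambda)\le1\}$. If $z$ is tight, a maximizer $\lambda$ has $\lambda\cdot z=P(\lambda)=1$, so \eqref{eq:dual} holds with equality throughout. Thus $y_{jd}>0$ implies $\lambda_jv_j(d)=p_d(\lambda)$. Also $p_d(\lambda)>0$, because $\lambda\ne0$ and all values on $D$ are positive. Point~2 follows.

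For Point~3, note that $p_d(\lambda\vee\mu)=\max\{p_d(\lambda),p_d(\mu)\}$ and $p_d(\lambda\wedge\mu)\le\min\{p_d(\lambda),p_d(\mu)\}$, and sum over $d$.
\end{proof}

The definition of a balanced pair says nothing about envy. The next lemma, which is the main step, shows that it nevertheless bounds every agent's value for every share.

\begin{lemma}\label{lem:envy}
For every agent $i$, we have $v_i(\x_k)\le1-\delta$, and $v_i(\x_j)\le1$ for all $j\ne k$.
\end{lemma}

\begin{proof}
The bounds hold with equality for an agent's own share. Let $\mu$ support $z^k$. Then $\mu_i>0$ for all $i\ne k$. Three cases remain.

First, let $i\ne k$ and consider $\x_k$. By Point~1 of Proposition~\ref{prop:P}, $\mu\cdot z^i\le P(\mu)=\mu\cdot z^k$, so $\mu_k\le\mu_i$. By Point~2,
\[
\mu_iv_i(\x_k)\le\mu_kv_k(\x_k)\le\mu_i(1-\delta).
\]
Hence $v_i(\x_k)\le1-\delta$.

Second, let $i=k$ and $j\ne k$. Move a $\delta$ fraction of $\x_j$ to agent $k$. Agent $j$ now has value $1-\delta$, agent $k$ has value $1-\delta+\delta v_k(\x_j)$, and everyone else has value $1$. If $v_k(\x_j)>1$, this division meets the tight vector $z^j$ with a strict inequality, contrary to Proposition~\ref{prop:f}.

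Third, let $i,j,k$ be distinct, and put $a=v_i(\x_j)$. Moving a $\delta$ fraction of $\x_j$ to agent $i$ gives a division that meets
\[
y=\one-\delta e_k-\delta e_j+\delta a\,e_i.
\]
Let $\lambda$ support $z^j$. Both $\lambda_i$ and $\mu_i$ are positive, so we may rescale $\lambda$ and $\mu$ to have $\lambda_i=\mu_i=1$. By Point~1,
\begin{align*}
P(\lambda\vee\mu)&\ge(\lambda\vee\mu)\cdot z^i=(\lambda\vee\mu)\cdot\one-\delta,\\
P(\lambda\wedge\mu)&\ge(\lambda\wedge\mu)\cdot y\ \ge(\lambda\wedge\mu)\cdot\one-\delta\mu_k-\delta\lambda_j+\delta a.
\end{align*}
Add these inequalities and use $(\lambda\vee\mu)+(\lambda\wedge\mu)=\lambda+\mu$ to get
\[
P(\lambda\vee\mu)+P(\lambda\wedge\mu)\ge\lambda\cdot z^j+\mu\cdot z^k+\delta(a-1)=P(\lambda)+P(\mu)+\delta(a-1).
\]
Since $\delta>0$, Point~3 gives $a\le1$.
\end{proof}

\begin{lemma}
The allocation $A$ is \EFMz.
\end{lemma}

\begin{proof}
Every agent has utility at least $1$, so by Lemma~\ref{lem:envy} nobody envies an agent $j\ne k$. In case~(A), $v_i(A_k)\le\delta+(1-\delta)=1$ for all $i$, so $A$ is envy-free. In case~(B), the bundle of $k$ consists of $g$ alone, and removing $g$ eliminates any envy towards her.
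\end{proof}

\subsection{The allocation is Pareto optimal}

\begin{lemma}
The allocation $A$ is PO.
\end{lemma}

\begin{proof}
Let $B$ satisfy $v_i(B_i)\ge v_i(A_i)$ for all $i$, and let $j$ hold $g$ in $B$. Every agent $i\ne j$ gets value at least $1$ from divisible goods in $B$. Agent $j$ gets at least $1-\delta$ from them: in case~(A) because $v_j(g)\le\delta$, and in case~(B) because $\delta=1$. So the division in $B$ meets the tight vector $z^j$. By Proposition~\ref{prop:f}, it gives exactly the values $z^j$.

In case~(A), every agent therefore has utility at most $1$ in $B$, and nobody gains. In case~(B), $j\ne k$ would leave agent $k$ with utility $1<v_k(g)$. Hence $j=k$, and again nobody gains.
\end{proof}

\section{Two Agents}\label{sec:two}

For completeness, we record that there is no counterexample with two agents. The argument is the normalized leximin argument that \citet{Plaut20} used for EFX, and we claim no novelty for it.

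\begin{proposition}
For two agents with nonnegative additive valuations, an \EFM{} and PO allocation always exists.
\end{proposition}

\begin{proof}
Give each good that some agent values at $0$ to an agent who values it most. Adding such goods to the bundles does not change an agent's value for any part of the other bundle, so it preserves \EFM. Moving them to these agents harms nobody, so in checking PO we may assume that they stay in place. It thus suffices to treat the remaining goods, if there are any. Both agents value each of them positively. Scale the valuations so that these goods have total value $1$ for each agent.

Choose an allocation $A$ that maximizes the smaller utility and, subject to that, the larger one. It exists by compactness and is PO. Suppose that agent $1$ envies agent $2$, so that $u:=v_1(A_1)<1/2$. Then $v_2(A_2)\ge1/2$, since otherwise swapping the bundles would benefit both. If $\x_2\ne\mathbf 0$, moving a small part of $\x_2$ to agent $1$ would raise the smaller utility. Hence $\x_2=\mathbf 0$, and so $G_2\ne\emptyset$.

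Take any $g\in G_2$, and suppose that $v_1(G_2\setminus\{g\})>u$. Move $g$ to the first bundle and let agent $2$ choose between the two bundles. She gets at least $1/2$, and agent $1$ values both bundles above $u$. This contradicts the choice of $A$. The case in which agent $2$ is envious is symmetric.
\end{proof}

\section{Conclusion}

Fairness and Pareto optimality are compatible for divisible goods and for indivisible goods, but under EFM they are not compatible for a mixture of the two. Two indivisible goods are enough to cause the conflict, and so are two divisible goods. With positive values, one indivisible good is not.

We have not resolved the case of three agents, or the case in which money is the only divisible good. Our counterexamples also exclude only approximations that are close to exact. It would be interesting to find the largest $\alpha$ for which PO is compatible with $\alpha$-approximate EFM. \citet{MRT26} ask whether any constant $\alpha>0$ is achievable in the corresponding problem for EFX.

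\begin{thebibliography}{99}

\bibitem[Ausubel and Milgrom(2002)]{Ausubel02}
L.~M. Ausubel and P.~R. Milgrom.
Ascending auctions with package bidding.
\emph{Frontiers of Theoretical Economics}, 1(1), 2002.

\bibitem[Aziz et~al.(2025)]{Aziz25}
H.~Aziz, X.~Lu, S.~Mackenzie, and M.~Suzuki.
Fair division with indivisible goods, chores, and cake.
arXiv:2511.04891, 2025.

\bibitem[Barman et~al.(2018)]{Barman18}
S.~Barman, S.~K. Krishnamurthy, and R.~Vaish.
Finding fair and efficient allocations.
In \emph{Proceedings of EC}, 2018.

\bibitem[Bei et~al.(2021)]{Bei21}
X.~Bei, Z.~Li, J.~Liu, S.~Liu, and X.~Lu.
Fair division of mixed divisible and indivisible goods.
\emph{Artificial Intelligence}, 293:103436, 2021. arXiv:1911.07048.

\bibitem[Budish(2011)]{Budish11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

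\bibitem[Caragiannis et~al.(2019)]{Caragiannis19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem[Gale(1957)]{Gale57}
D.~Gale.
A theorem on flows in networks.
\emph{Pacific Journal of Mathematics}, 7(2), 1957.

\bibitem[Li et~al.(2023)]{Li23}
Z.~Li, S.~Liu, X.~Lu, and B.~Tao.
Truthful fair mechanisms for allocating mixed divisible and indivisible goods.
In \emph{Proceedings of IJCAI}, 2023. arXiv:2305.09206.

\bibitem[Li et~al.(2024)]{Li24}
Z.~Li, S.~Liu, X.~Lu, B.~Tao, and Y.~Tao.
A complete landscape for the price of envy-freeness.
In \emph{Proceedings of AAMAS}, 2024. arXiv:2401.01516.

\bibitem[Lipton et~al.(2004)]{Lipton04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
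In \emph{Proceedings of EC}, 2004.

\bibitem[Liu et~al.(2024)]{Liu24}
S.~Liu, X.~Lu, M.~Suzuki, and T.~Walsh.
Mixed fair division: A survey.
\emph{Journal of Artificial Intelligence Research}, 80, 2024. arXiv:2306.09564.

\bibitem[Mahabadi et~al.(2026)]{MRT26}
S.~Mahabadi, P.~Ramakrishnan, and J.~Tarnawski.
Pareto inefficiency of EFX.
arXiv:2610.29201, 2026.

\bibitem[Meunier and Su(2019)]{Meunier19}
F.~Meunier and F.~E. Su.
Multilabeled versions of Sperner's and Fan's lemmas and applications.
\emph{SIAM Journal on Applied Algebra and Geometry}, 3(3), 2019.

\bibitem[Nishimura and Sumita(2023)]{Nishimura23}
K.~Nishimura and H.~Sumita.
Envy-freeness and maximum Nash welfare for mixed divisible and indivisible goods.
arXiv:2302.13342, 2023.

\bibitem[Plaut and Roughgarden(2020)]{Plaut20}
B.~Plaut and T.~Roughgarden.
Almost envy-freeness with general valuations.
\emph{SIAM Journal on Discrete Mathematics}, 34(2), 2020.

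\bibitem[Varian(1974)]{Varian74}
H.~R. Varian.
Equity, envy, and efficiency.
\emph{Journal of Economic Theory}, 9(1), 1974.

\end{thebibliography}

\end{document}
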